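\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\para}{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm}\ \ }

\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\E}{{\mathrm{E}}}
\newcommand{\PE}{{\mathrm{PE}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\oa}{{\overline\alpha}}
\newcommand{\Mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\SMat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{Jordan subrings and harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blunck and Havlicek that a Jordan
homomorphism between arbitrary rings induces a homomorphism of projective
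elementary groups and a harmonic mapping of projective lines. The proof
rests on one conjugation formula for $(2\times2)$-matrices. It also shows
that the mapping induced on a connected component is injective whenever the
Jordan homomorphism is, which those authors left open.
\end{abstract}

\section{Introduction}\label{se:intro}

\para
Mappings of projective lines that preserve harmonic quadruples have been
studied since \textsc{K.~von~Staudt}. Over non-commutative rings their
algebraic counterparts are the \emph{Jordan homomorphisms} (see
\ref{para:jordan}); the history is told in \cite{havl-20}.
\textsc{C.~Bartolone} \cite{bart-89} showed that a Jordan homomorphism
$\alpha:R\to R'$ induces a mapping $\PP(R)\to\PP(R')$ of \emph{projective
lines} (see \ref{para:line}) when $R$ has stable rank $2$.
\textsc{A.~Blunck} and \textsc{H.~Havlicek} \cite{blu+h-03} then treated
arbitrary rings. With $E(t):=\SMat{t&1\\-1&0}$, they proved that
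\begin{equation}\label{eq:intro}
  R(1,0)\cdot E(t_1)\cdots E(t_n)\mapsto
  R'(1',0')\cdot E(t_1^\alpha)\cdots E(t_n^\alpha)
\end{equation}
is a well defined harmonic mapping $\oa$ on the connected component of
$R(1,0)$, that it is accompanied by a homomorphism of projective elementary
groups, and that it has harmonic extensions to all of $\PP(R)$. For rings
with sufficiently many units there is a converse \cite{havl-15}.

\para
The difficulty is that one point is described by many sequences
$(t_1,\ldots,t_n)$. The proof in \cite{blu+h-03}, which is the only one
known to us in this generality, expresses the entries of
$E(t_1)\cdots E(t_n)$ and of its inverse by recursively defined
non-commutative polynomials. An induction, with a telescoping expansion in
each step, shows that Jordan homomorphisms respect certain products of these
polynomials. A separate result on reversed sequences is then used to
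transfer the invertibility and the vanishing of matrix entries from $R$ to
$R'$.

The proof below needs neither these polynomials nor the invertibility of
any entry. We pass to the graph $J$ of $\alpha$, a Jordan subring of
$R\times R'$, and write down a set $L$ of matrices that is stable under
conjugation by all $E(t)$ with $t\in J$ (Lemma \ref{lem:L}). Inspecting the
conjugates of two matrix units then shows that (\ref{eq:intro}) is well
defined (Proposition \ref{prop:key}, Theorem \ref{thm:transfer}). For
injective $\alpha$ the two factors of $R\times R'$ can be interchanged, and
so $\oa$ is injective. This answers one of the two questions in
\cite[4.6]{blu+h-03}; the other, on surjectivity, is not considered here.

\para
The set $L$ is modelled on the Tits--Kantor--Koecher Lie algebra. Letting
elementary groups act on that algebra is a standard idea in Jordan theory;
see \textsc{J.R.~Faulkner} \cite{faulk-83}, \textsc{O.~Loos} \cite{loos-95},
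whose \S2 deals with special Jordan pairs, and the survey \cite{neher-19}.
It is known in that setting that surjective homomorphisms of Jordan pairs
induce homomorphisms of their projective elementary groups. Moreover,
assuming $2$ and $3$ to be invertible, \textsc{W.~Bertram} and
\textsc{K.-H.~Neeb} \cite[Sections 6--8]{bert+n-04} show that central
extensions of the Lie algebra leave the associated geometry unchanged, and
they compare this geometry with Grassmannians. Proposition \ref{prop:key} is
related in spirit, but its proof is direct, works in every characteristic,
and uses none of this theory.

\para
The whole difficulty is settled in Section \ref{se:elementary}. In Sections
\ref{se:jordan} and \ref{se:line} we deduce both main results of
\cite{blu+h-03}, namely Theorems 3.6 and 4.4 there, together with the
assertions on harmonic mappings. The routine parts (the centre of the
elementary group, the reduction to a point stabilizer, harmonicity, and the
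extension to further components) follow \cite{blu+h-01} and
\cite{blu+h-03}. They are written out so that no result has to be quoted.

\section{The elementary group of a Jordan subring}\label{se:elementary}

\para
Rings are associative and unital, and so are their subrings and
homomorphisms. A ring homomorphism acts on matrices entrywise. Matrices act
from the right on the left module $R^2$ of rows over a ring $R$. A matrix
\emph{fixes} a submodule if it maps it onto itself. For
\begin{equation}\label{eq:M}
  M=\Mat{a&b\\c&d}\in\GL_2(R),\qquad M^{-1}=\Mat{p&q\\r&s},
\end{equation}
the inclusion $R(1,0)M\subseteq R(1,0)$ means $b=0$, and the reverse
inclusion means $q=0$. Hence
\begin{equation}\label{eq:stab}
  M\mbox{ fixes }R(1,0)\iff b=q=0.
\end{equation}

\para
Let $\cS(R)$ be the set of finite sequences $T=(t_1,\ldots,t_n)$ in $R$,
$n\geq0$. As in \textsc{P.M.~Cohn} \cite{cohn-66}, we work with the matrices
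\begin{equation}\label{eq:E}
  E(t)=\Mat{t&1\\-1&0},\qquad E(t)^{-1}=\Mat{0&-1\\1&t}=E(0)E(-t)E(0).
\end{equation}
By the last equation, the products $E(T):=E(t_1)\cdots E(t_n)$ form a group,
the \emph{elementary group} $\E_2(R)$. For all $a,b,c,d,t\in R$,
multiplying out gives
\begin{equation}\label{eq:conj}
  E(t)\Mat{a&b\\c&d}E(t)^{-1}
  =\Mat{tb+d&\;tbt+(dt-ta)-c\\-b&a-bt}.
\end{equation}

\para
A \emph{Jordan subring} of a ring $A$ is an additive subgroup $J$ with
$1\in J$ and $xyx\in J$ for all $x,y\in J$. It follows that
\begin{equation}\label{eq:triple}
  xyz+zyx=(x+z)y(x+z)-xyx-zyz\in J\quad\mbox{for all }x,y,z\in J.
\end{equation}
By (\ref{eq:E}), the products of matrices $E(t)$ with $t\in J$ form a
subgroup $\E_2(J)$ of $\E_2(A)$. Let $L$ be the set of all matrices
$\SMat{a&b\\c&d}$ over $A$ such that
\begin{equation*}
  b,\quad c,\quad ax-xd,\quad dx-xa\quad\mbox{belong to $J$ for all }x\in J.
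\end{equation*}
The four matrix units are in $L$.

\begin{lem}\label{lem:L}
If $M\in\E_2(J)$ and $X\in L$, then $MXM^{-1}\in L$.
\end{lem}

\begin{proof}
It suffices to treat $M=E(t)$ with $t\in J$. Let $X=\SMat{a&b\\c&d}$. The
off-diagonal entries on the right of (\ref{eq:conj}) lie in $J$, since
$b$, $c$, $tbt$, and $dt-ta$ do. For $x\in J$ the diagonal entries satisfy
\begin{align*}
  (tb+d)x-x(a-bt)&=(dx-xa)+(tbx+xbt),\\
  (a-bt)x-x(tb+d)&=(ax-xd)-(btx+xtb),
\end{align*}
and both elements lie in $J$ by (\ref{eq:triple}).
\end{proof}

\begin{prop}\label{prop:key}
Let the ring $A$ be generated by a Jordan subring $J$, and let $\pi:A\to B$
be a ring homomorphism which is injective on $J$. Then a matrix
$M\in\E_2(J)$ fixes $A(1,0)$ if and only if $M^\pi$ fixes $B(1,0)$.
\end{prop}

\begin{proof}
Write $M$ and $M^{-1}$ as in (\ref{eq:M}). By (\ref{eq:stab}), we only have
to show that $b^\pi=q^\pi=0$ implies $b=q=0$. By Lemma \ref{lem:L}, the set
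$L$ contains
\begin{equation*}
  M\Mat{0&0\\1&0}M^{-1}=\Mat{bp&bq\\dp&dq}
  \quad\mbox{and}\quad
  M\Mat{0&0\\0&1}M^{-1}=\Mat{br&bs\\dr&ds}.
\end{equation*}
So $bq$, $bs$, and $(bp)x-x(dq)$ lie in $J$ for all $x\in J$. These elements
are also in the kernel of $\pi$, whence they vanish. Taking $x=1$ gives
$bp=dq=:z$. Thus $z$ commutes with all $x\in J$ and is central in $A$. From
$M^{-1}M=I$ and $bq=bs=0$ we get
\begin{equation*}
  b=b(pa+qc)=za,\qquad b=b(rb+sd)=brb,\qquad 0=b(ra+sc)=bra.
\end{equation*}
Therefore
\begin{equation*}
  b=brb=br\cdot za=z\cdot bra=0.
\end{equation*}
The same argument, applied to $M^{-1}\in\E_2(J)$, gives $q=0$.
\end{proof}

We also record the familiar description of the centre $H$ of $\E_2(R)$.

\begin{lem}\label{lem:centre}
Let $S$ be a set of generators of the ring $R$ with $0,1\in S$. For
$M\in\E_2(R)$ these conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $M\in H$.
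\item[\rm(ii)] $M=\diag(a,a)$ with a central unit $a$ of $R$.
\item[\rm(iii)] $M$ fixes $R(1,0)$ and all $R(t,1)$ with $t\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (ii) implies (i) and (iii). If $M=\SMat{a&b\\c&d}$ satisfies (i),
then $M$ equals the right side of (\ref{eq:conj}) for all $t\in R$. The
first column, for $t=0,1$, gives $a=d$ and $b=c=0$; then the $(1,2)$-entry
gives $at=ta$. If $M$ satisfies (iii), then it fixes $R(1,0)$ and $R(0,1)$,
so $M=\diag(a,d)$. Now $(ta,d)\in R(t,1)$ gives $ta=dt$ for all $t\in S$.
Hence $a=d$ is central. In both cases $a$ is a unit, as $M$ is invertible.
\end{proof}

\section{Jordan homomorphisms and their graphs}\label{se:jordan}

\para\label{para:jordan}
From now on $\alpha:R\to R'$ is a \emph{Jordan homomorphism} of arbitrary
rings, that is, an additive mapping with $1^\alpha=1'$ and
$(xyx)^\alpha=x^\alpha y^\alpha x^\alpha$ for all $x,y\in R$. It acts on
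sequences termwise. We write $R''$ for the subring of $R'$ generated by
$R^\alpha$, and $H''$ for the centre of $\E_2(R'')$. The \emph{projective
elementary groups} are $\PE_2(R):=\E_2(R)/H$ and
$\PE_2(R''):=\E_2(R'')/H''$.

The conditions on $\alpha$ say precisely that its graph
\begin{equation*}
  J:=\{(t,t^\alpha)\mid t\in R\}
\end{equation*}
is a Jordan subring of $R\times R'$. Let $A$ be the subring generated by
$J$, and let $\pi:A\to R$ and $\rho:A\to R''$ be the two projections. Both
are ring homomorphisms, $\pi$ is injective on $J$, and
\begin{equation}\label{eq:pairs}
  \{(M^\pi,M^\rho)\mid M\in\E_2(J)\}
  =\{(E(T),E(T^\alpha))\mid T\in\cS(R)\}.
\end{equation}

\begin{thm}\label{thm:transfer}
For all $T,V\in\cS(R)$,
\begin{equation*}
  R(1,0)E(T)=R(1,0)E(V)\ \Longrightarrow\
  R''(1',0')E(T^\alpha)=R''(1',0')E(V^\alpha).
\end{equation*}
If $\alpha$ is injective, the converse holds as well.
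\end{thm}

\begin{proof}
Since $\E_2(J)$ is a group, (\ref{eq:pairs}) provides an $M\in\E_2(J)$ with
$M^\pi=E(T)E(V)^{-1}$ and $M^\rho=E(T^\alpha)E(V^\alpha)^{-1}$. By
Proposition \ref{prop:key} and (\ref{eq:stab}),
\begin{equation*}
  M^\pi\mbox{ fixes }R(1,0)\iff M\mbox{ fixes }A(1,0)
  \ \Longrightarrow\ M^\rho\mbox{ fixes }R''(1',0').
\end{equation*}
If $\alpha$ is injective, then $\rho$ is injective on $J$, and Proposition
\ref{prop:key} reverses the last implication.
\end{proof}

The statements about groups, \cite[Theorems 3.6 and 4.4\,(a)]{blu+h-03}, are
formal consequences.

\begin{thm}\label{thm:groups}
Every Jordan homomorphism $\alpha:R\to R'$ has these properties, where $T$
ranges over $\cS(R)$:
\begin{enumerate}
\item[\rm(a)] If $E(T)\in H$, then $E(T^\alpha)\in H''$.
\item[\rm(b)] $N_\alpha:=\{E(T^\alpha)\mid E(T)=I\}$ is a subgroup of $H''$,
and hence normal in $\E_2(R'')$.
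\item[\rm(c)] There are well defined group homomorphisms
\begin{align*}
  \alpha_\E&:\E_2(R)\to\E_2(R'')/N_\alpha:
     E(T)\mapsto N_\alpha\cdot E(T^\alpha),\\
  \alpha_\PE&:\PE_2(R)\to\PE_2(R''):
     H\cdot E(T)\mapsto H''\cdot E(T^\alpha).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Lemma \ref{lem:centre}, we have $R(1,0)E(T)=R(1,0)$ and
$R(1,0)E(t)E(T)=R(1,0)E(t)$ for all $t\in R$. So, by Theorem
\ref{thm:transfer}, $E(T^\alpha)$ fixes $R''(1',0')$ and all
$R''(1',0')E(t^\alpha)=R''(t^\alpha,1')$. Now apply Lemma \ref{lem:centre}
to the ring $R''$ with $S=R^\alpha$.

(b) Consider the group homomorphisms $\pi:\E_2(J)\to\E_2(R)$ and
$\rho:\E_2(J)\to\E_2(R'')$. By (\ref{eq:pairs}), the first is surjective and
$N_\alpha$ is the $\rho$-image of its kernel. So $N_\alpha$ is a group, and
it lies in $H''$ by (a).

(c) The homomorphism $M\mapsto N_\alpha\cdot M^\rho$ is trivial on the
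kernel of the surjection $M\mapsto M^\pi$ and therefore factors through it.
This gives $\alpha_\E$. Likewise, by (a), $M\mapsto H''\cdot M^\rho$ factors
through $M\mapsto H\cdot M^\pi$, which gives $\alpha_\PE$.
\end{proof}

\para
Although we do not need them, the polynomial identities of
\cite[Propositions 3.3 and 3.4]{blu+h-03} are also contained in Lemma
\ref{lem:L}. With $M\in\E_2(J)$ written as in (\ref{eq:M}), the conjugates
of the other two matrix units have the $(1,2)$-entries $aq$ and $as$. So
these elements lie on the graph of $\alpha$. Up to sign, they are the values
of the two products of polynomials considered there.

\section{Harmonic mappings of projective lines}\label{se:line}

\para\label{para:line}
We use the terminology of \cite{herz-95}. The \emph{projective line}
$\PP(R)$ consists of the \emph{points} $R(1,0)G$ with $G\in\GL_2(R)$. A
quadruple of points is \emph{harmonic} if it has the form
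\begin{equation}\label{eq:harm}
  \big(R(1,0)G,\ R(0,1)G,\ R(1,1)G,\ R(-1,1)G\big)
  \quad\mbox{with }G\in\GL_2(R),
\end{equation}
and a mapping is \emph{harmonic} if it takes each harmonic quadruple in its
domain to a harmonic quadruple. Two points of the form $R(1,0)G$, $R(0,1)G$
are \emph{distant}. This symmetric relation makes $\PP(R)$ a graph, on which
$\GL_2(R)$ acts by automorphisms. Let $C$ be the connected component of
$R(1,0)$, and let $C''$ be that of $R''(1',0')$ in $\PP(R'')$.

By (\ref{eq:stab}), the assignment $R''(1',0')G\mapsto R'(1',0')G$, where
$G\in\GL_2(R'')$, is well defined and injective. It preserves distant pairs
and harmonic quadruples, and through it we regard $\PP(R'')$ as a subset of
$\PP(R')$.

\para\label{para:component}
If $G\in\GL_2(R)$ fixes $R(1,0)$, then $G$ and $G^{-1}$ are lower
triangular, so the $(2,2)$-entry of $G$ is a unit. Hence every point distant
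from $R(1,0)$ has the form $R(t,1)=R(1,0)E(t)$. Conversely, each such point
is distant from $R(0,1)E(t)=R(1,0)$. So for $M\in\GL_2(R)$ the points
distant from $R(1,0)M$ are exactly the points $R(1,0)E(t)M$, $t\in R$. This
has two consequences (cf.\ \cite[Theorem 3.2]{blu+h-01} and \cite[Lemma
4.2]{blu+h-03}). First,
\begin{equation*}
  C=\{R(1,0)E(T)\mid T\in\cS(R)\}.
\end{equation*}
Second, as $R(1,0)M=R(0,1)E(t)M$, every ordered pair of distant points of
$C$ has the form
\begin{equation}\label{eq:pair}
  \big(R(1,0)E(T),\ R(0,1)E(T)\big)\quad\mbox{with }T\in\cS(R).
\end{equation}
By Lemma \ref{lem:centre}, the kernel of the action of $\E_2(R)$ on $C$ is
$H$, so $\PE_2(R)$ is a transformation group on $C$. All this holds equally
for $R''$ and $C''$.

We can now complete the proof of the theorem of Blunck and Havlicek. Parts
(a)--(c) below are \cite[Theorem 4.4\,(b),\,(c) and Proposition
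4.8]{blu+h-03}; part (d) answers their question.

\begin{thm}\label{thm:main}
Let $\alpha:R\to R'$ be any Jordan homomorphism.
\begin{enumerate}
\item[\rm(a)] There is a well defined mapping
\begin{equation*}
  \oa:C\to C'':R(1,0)E(T)\mapsto R'(1',0')E(T^\alpha)\qquad(T\in\cS(R)).
\end{equation*}
It sends $R(1,0)$ to $R'(1',0')$, and $R(t,1)$ to $R'(t^\alpha,1')$ for all
$t\in R$.
\item[\rm(b)] $(P\cdot E(T))^\oa=P^\oa\cdot E(T^\alpha)$ for all $P\in C$
and $T\in\cS(R)$. In other words, $\alpha_\PE$ and $\oa$ form a homomorphism
of transformation groups.
\item[\rm(c)] $\oa$ preserves distant pairs and is harmonic.
\item[\rm(d)] $\oa$ is injective if and only if $\alpha$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By \ref{para:component}, this is the first assertion of Theorem
\ref{thm:transfer}. The special values come from sequences of length $0$ and
$1$.

(b) For $P=R(1,0)E(V)$ both sides equal $R'(1',0')E(V^\alpha)E(T^\alpha)$.

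(c) By (a) and (b), the pair (\ref{eq:pair}) is sent to the distant pair
$R'(1',0')E(T^\alpha)$, $R'(0',1')E(T^\alpha)$. Now let (\ref{eq:harm}) be a
harmonic quadruple in $C$, and write its first two points as in
(\ref{eq:pair}). Then $GE(T)^{-1}$ fixes $R(1,0)$ and $R(0,1)$, so it equals
$\diag(v,w)$ with units $v,w$. The last two points are therefore
$R(\pm u,1)E(T)$ with $u:=w^{-1}v$, and their images are
$R'(\pm u^\alpha,1')E(T^\alpha)$. The equation
$u^\alpha(u^{-2})^\alpha u^\alpha=1'$ shows that $u^\alpha$ is a unit of
$R''$. So the image quadruple is harmonic, with
$\diag(u^\alpha,1')E(T^\alpha)$ in the role of $G$.

(d) If $\alpha$ is injective, then so is $\oa$, by the second assertion of
Theorem \ref{thm:transfer}. The converse follows from
$R(t,1)^\oa=R'(t^\alpha,1')$.
\end{proof}

It remains to deal with the other components, which is done as in
\cite[Examples 4.10\,(a)]{blu+h-03}.

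\begin{cor}
For each connected component $C_\mu\neq C$ of $\PP(R)$ pick
$G_\mu\in\GL_2(R)$ with $R(1,0)G_\mu\in C_\mu$, and any
$G'_\mu\in\GL_2(R')$. Then
\begin{equation*}
  P\mapsto(P\cdot G_\mu^{-1})^\oa\cdot G'_\mu\qquad(P\in C_\mu)
\end{equation*}
extends $\oa$ to a harmonic mapping $\PP(R)\to\PP(R')$ which preserves
distant pairs.
\end{cor}

\begin{proof}
We have $C_\mu G_\mu^{-1}=C$, so the formula makes sense. The first point of
a harmonic quadruple is distant from the other three. Hence each harmonic
quadruple, like each distant pair, lies in a single component. Invertible
matrices preserve both kinds of configuration, and so does $\oa$ by Theorem
\ref{thm:main}\,(c).
\end{proof}

\begin{thebibliography}{11}

\bibitem{bart-89}
Bartolone C (1989)
Jordan homomorphisms, chain geometries and the fundamental theorem.
Abh Math Sem Univ Hamburg \textbf{59}: 93--99

\bibitem{bert+n-04}
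Bertram W, Neeb K-H (2004)
Projective completions of Jordan pairs. Part I: The generalized projective
geometry of a Lie algebra.
J Algebra \textbf{277}: 474--519; arXiv:math/0306272

\bibitem{blu+h-01}
Blunck A, Havlicek H (2001)
The connected components of the projective line over a ring.
Adv Geom \textbf{1}: 107--117

\bibitem{blu+h-03}
Blunck A, Havlicek H (2003)
Jordan homomorphisms and harmonic mappings.
Monatsh Math \textbf{139}: 111--127; arXiv:1304.0178

\bibitem{cohn-66}
Cohn PM (1966)
On the structure of the $\mathrm{GL}_2$ of a ring.
Inst Hautes \'Etudes Sci Publ Math \textbf{30}: 5--53

\bibitem{faulk-83}
Faulkner JR (1983)
Stable range and linear groups for alternative rings.
Geom Dedicata \textbf{14}: 177--188

\bibitem{havl-15}
Havlicek H (2015)
Von Staudt's theorem revisited.
Aequationes Math \textbf{89}: 459--472; arXiv:1302.4042

\bibitem{havl-20}
Havlicek H (2020)
Germ\'an Ancochea's work on projectivities, harmonicity preservers and
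semi-homomorphisms. arXiv:2004.00886

\bibitem{herz-95}
Herzer A (1995)
Chain geometries.
In: Buekenhout F (ed) Handbook of Incidence Geometry, pp 781--842.
Amsterdam: Elsevier

\bibitem{loos-95}
Loos O (1995)
Elementary groups and stability for Jordan pairs.
$K$-Theory \textbf{9}: 77--116

\bibitem{neher-19}
Neher E (2019)
Steinberg groups for Jordan pairs -- an introduction with open problems.
arXiv:1901.01313

\end{thebibliography}
\end{document}
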